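\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\eprf}{\hspace*{\fill}$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\bf\Large Limit laws for the sample Fr\'echet distance in arbitrary
dimension and their applications in high-dimensional inference}
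\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

The Fr\'echet (Bures--Wasserstein) distance between two fitted normal
distributions is widely used to compare high-dimensional samples, notably
as the FID score of a generative model. Its limiting distribution has been
known for a fixed dimension, while results for growing dimensions concern
consistency, bias and variance. This paper determines the distribution for
two Gaussian samples of comparable sizes, with no restriction on the
dimension or on the shape of the population spectra. The first main result
gives an explicit centering and an explicit quadratic polynomial in normal
variables that approximates the statistic uniformly over the populations.
It yields a necessary and sufficient condition for asymptotic normality.
The second main result gives the law of a corrected estimator around the
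population distance when the ratio of dimension to sample size stays below
one. As applications, we obtain the null distribution for general spectra
and confidence intervals for the distance.

\section{Introduction}

For two normal populations on the line, the squared quadratic Wasserstein
distance is $(\mu_1-\mu_2)^2+(\sigma_1-\sigma_2)^2$. In dimension $p$ it
becomes the {\em Fr\'echet distance} \cite{DL}
\begin{equation}\label{F}
F=|\mu_1-\mu_2|^2+\tr\Sigma_1+\tr\Sigma_2
 -2\tr(\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2})^{1/2}.
\end{equation}
Its sample version $\widehat F$ is obtained by inserting sample means and
sample covariance matrices. Computed on image features, usually with
$p=2048$, it is the Fr\'echet Inception Distance \cite{Heusel}, the standard
score for ranking generative models. Its covariance part is the squared
Procrustes distance of functional data analysis \cite{MPZ}. To test a
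hypothesis with $\widehat F$, or to attach an error bar to it, one needs its
sampling distribution.

For fixed $p$ and nonsingular covariances, Rippl, Munk and Sturm \cite{RMS}
found a normal limit when the populations differ and a quadratic limit when
they agree. These approximations do not carry over to large $p$, where
$\widehat F$ is heavily biased \cite{Bink,CF}. Tiomoko and Couillet \cite{TC}
constructed an estimator with error $o(p)$ when $p$ is proportional to, and
smaller than, the sample sizes, and the spectra are bounded away from zero
and infinity. For related estimators, confidence margins and removal of the
remaining bias are proposed as further steps in \cite{CTZM}. Recently,
Chen, Li, Tian and Zhu \cite{CLTZ} obtained the worst-case orders of the bias
and variance of $\widehat F$, and a sample-optimal estimator, when one
population is known. Odunlami \cite{Od} gave an exactly unbiased estimator,
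with a variance bound, for sample sizes above $2p$. To our knowledge, the
limiting distribution for growing $p$ has remained unknown.

In random matrix theory, the CLT of Bai and Silverstein \cite{BS04} was
extended to the ratio of two sample covariance matrices by Zheng \cite{Z12}
and Zheng, Bai and Yao \cite{ZBY}. For products of complex Gaussian matrices,
CLTs that cover a regularized log-determinant are given in \cite{ZW,ZS}.
Pereira, Mestre and Gregoratti \cite{PMG} treat distances built from terms
$\tr f_1(S_1)f_2(S_2)$, a class that does not contain \eqref{F}. These works
assume proportional dimensions. Three difficulties arise for $\widehat F$.
The square root is singular at zero, where the eigenvalues of an
ill-conditioned matrix accumulate. The leading fluctuations of the three
traces cancel when the populations are close. Finally, with a decaying
spectrum the limit need not be normal, however large $p$ is.

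The main contribution of this paper is a single approximation to the law of
$\widehat F$ that is valid in all these situations. The dimension may be
fixed, equal to the sample size, or arbitrarily larger. The covariances may
be singular and need not commute. The approximation shows exactly when a CLT
holds. For example, for equal populations with eigenvalues $k^{-a}$ and
$p\to\infty$, the limit is normal if and only if $a\le1$.

The proof writes the square root as an integral of log-determinants and
treats small, intermediate and large values of the regularization parameter
separately. Several ingredients are known. We condition on one sample at a
time, and express the covariance through one composed map, as is done for
ratios in \cite{Z12,ZBY}. Gaussian integration by parts is used for products
in \cite{ZS}, and dimension-free deterministic equivalents of first order
are developed in \cite{CM,DLM}. Normality of the intermediate part comes from
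a variant of Chatterjee's second order Poincar\'e inequality \cite{Chat},
which we prove by a martingale embedding as in \cite{EMZ}.

Section~\ref{s2} sets out the model and its deterministic quantities.
Section~\ref{s3} states the limit theorems, and Section~\ref{s4} explains how
to compute their parameters. Section~\ref{s5} contains two applications.
The proofs are in the Appendix.

\section{The model and its deterministic equivalents}\label{s2}

All parameters, including $p$, may depend on $n$.

\begin{description}
\item[Assumption {[A]}] We observe independent samples of sizes $n+1$ and
$m+1$ from $N_p(\mu_1,\Sigma_1)$ and $N_p(\mu_2,\Sigma_2)$, where
$\Sigma_1\Sigma_2\ne0$.
\item[Assumption {[B]}] $n\to\infty$ and $n\le m\le C_0n$ for a constant $C_0$.
\end{description}
The next assumption is used only for the corrected estimator.
\begin{description}
\item[Assumption {[C]}] $\operatorname{rank}(\Sigma_1\Sigma_2)\le(1-\eps_0)n$
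for a constant $\eps_0>0$.
\end{description}

The sample means are $\hat\mu_1,\hat\mu_2$, and the sample covariance
matrices $S_1,S_2$ have divisors $n,m$. We write $\|\cdot\|$, $\|\cdot\|_F$
and $\|\cdot\|_s$ for the operator, Frobenius and $L^s$ norms. The quadratic
Wasserstein distance between the laws of two real random variables is
$\cW$. Constants may depend on $C_0$, and on $\eps_0$ when [C] is assumed,
but never on $p$ or the populations.

Put $\delta=\mu_1-\mu_2$, $\Xi=\Sigma_1/(n+1)+\Sigma_2/(m+1)$ and
$\nu=1/n+1/m$. Take a singular value decomposition
\[
\Sigma_1^{1/2}\Sigma_2^{1/2}=O_1DO_2^T,\qquad D=\diag(d_1\ge\dots\ge d_p),
\]
and let $A=O_1^T\Sigma_1O_1$, $B=O_2^T\Sigma_2O_2$. The numbers
$\tau_k=d_k^2$ are the eigenvalues of $\Sigma_1\Sigma_2$. We set $d_k=0$ for
$k>p$, and $c_{ij}=d_id_j/(d_i+d_j)$ with $0/0=0$. The size of the
fluctuations will be governed by
\begin{equation}\label{VL}
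V=\delta^T(\Sigma_1+\Sigma_2)\delta+\|A-D\|_F^2+\|B-D\|_F^2,
\qquad \Lambda^2=\sum_k\min(k,n)\,\tau_k .
\end{equation}
Here $\|A-D\|_F=\|\Sigma_1-(\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2})^{1/2}\|_F$,
and similarly for $B$, so $V=0$ for equal populations.

Throughout, $t>0$ and $z=t^2$. Define $\kappa=\kappa(t)>0$ and $u=u(t)<n$ by
\begin{equation}\label{fix}
z=\kappa\Big(1-\frac un\Big)\Big(1-\frac um\Big),\qquad
u=\sum_k\frac{\tau_k}{\tau_k+\kappa}.
\end{equation}
The solution exists and is unique, because the right side of the first
equation increases from $0$ to $\infty$ on the half-line of $\kappa$ where
$u<n$. This is the composition of two Mar\v{c}enko--Pastur equations, as in
\cite{TC}. A prime always denotes evaluation at a second point $t'$. Let
\[
a_k=\frac{\tau_k}{\tau_k+\kappa},\quad
b_k=\frac{d_k\sqrt\kappa}{\tau_k+\kappa},\quad
v(t,t')=\sum_ka_ka_k',\quad w(t,t')=\sum_kb_kb_k',
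\]
and define the kernels
\begin{gather*}
\Delta=\Big(1-\frac vn\Big)\Big(1-\frac vm\Big)-\frac{w^2}{nm},\qquad
\cK=-\log\Delta-\nu v,\\
\cK_2=\frac{v^2}{2n^2}+\frac{v^2}{2m^2}+\frac{w^2}{nm},\qquad
\cK_3=\cK-\cK_2 .
\end{gather*}

\begin{prop}\label{p0}
We have $\Delta(t,t')=(z-z')/(\kappa-\kappa')\in(0,1]$, read as $dz/d\kappa$
on the diagonal. The kernels $\cK_2$ and $\cK_3$ are nonnegative and positive
semidefinite.
\end{prop}

\section{Limit laws for the sample Fr\'echet distance}\label{s3}

The centering of $\widehat F$ is
\begin{equation}\label{Fbar}
\overline F=|\delta|^2+\tr(\Xi+\Sigma_1+\Sigma_2)
-\frac1\pi\int_0^\infty\{4u(t)+\log\Delta(t,t)\}\,dt .
\end{equation}
To describe the fluctuations, let $\phi$ be either $\phi(t)=t$ or, under [C],
$\phi(t)=\sqrt{\kappa(t)}$. With integrals over $(0,\infty)$, put
\begin{gather*}
\alpha_k=\frac2\pi\int a_k\,d\phi,\qquad
\alpha_{ij}=\frac2\pi\int a_ia_j\,d\phi,\qquad
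\beta_{ij}=\frac2\pi\int b_ib_j\,d\phi,\\
D_\phi=\diag(\alpha_k),\qquad
\varsigma^2=\frac8{\pi^2}\iint\cK_3\,d\phi\,d\phi .
\end{gather*}
Let $W=(W_1,W_2)$ be independent symmetric $p\times p$ matrices with
independent centered normal entries on and above the diagonal. The variances
are $1/n$ and $1/m$, respectively, off the diagonal, and twice as large on it.
Independently, let $\zeta\sim N_p(0,\Xi)$ and $\zeta_0\sim N(0,1)$. Define
\begin{align}
Q_0&=2\delta^T\zeta+|\zeta|^2-\tr\Xi,\nonumber\\
Q_1(W)&=\tr(A-D_\phi)W_1+\tr(B-D_\phi)W_2,\nonumber\\
P(\alpha,\beta;W)&=(1-\E)\,\frac12\sum_{i,j}
\{\alpha_{ij}(W_{1,ij}^2+W_{2,ij}^2)-2\beta_{ij}W_{1,ij}W_{2,ij}\},\nonumber\\
Q&=Q_0+Q_1(W)+P(\alpha,\beta;W)+\varsigma\zeta_0,\qquad\sigma^2=\Var Q,
\label{Q}
\end{align}
where $1-\E$ subtracts the mean. The following theorem is our main result.

\begin{thm}\label{t1}
Under Assumptions [A] and [B], with $\phi(t)=t$,
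\[
\cW\Big(\frac{\widehat F-\overline F}{\sigma},\ \frac Q\sigma\Big)
\longrightarrow0 .
\]
In particular, $\E\widehat F=\overline F+o(\sigma)$ and
$\Var\widehat F=(1+o(1))\sigma^2$.
\end{thm}

Since the sequence of parameters is arbitrary, the convergence is uniform
over $p$, $\mu_1,\mu_2,\Sigma_1,\Sigma_2$.

We next remove the bias. Let $\hat\tau_k$ be the eigenvalues of $S_1S_2$, and
\[
\hat u(t)=\sum_k\frac{\hat\tau_k}{\hat\tau_k+z},\qquad
\hat\kappa(t)=\frac{z}{(1-\hat u/n)(1-\hat u/m)} .
\]
With $\log^+x=\log\max(x,1)$, define the estimator
\begin{equation}\label{Ft}
\widetilde F=|\hat\mu_1-\hat\mu_2|^2+\frac{n\tr S_1}{n+1}+\frac{m\tr S_2}{m+1}
-\frac1\pi\int_0^\infty\Big\{4\hat u+\log^+\frac{d\hat\kappa}{dz}\Big\}
\frac{d\sqrt{\hat\kappa}}{dt}\,dt .
\end{equation}

\begin{thm}\label{t2}
Under Assumptions [A], [B] and [C], with $\phi=\sqrt\kappa$,
\[
\cW\Big(\frac{\widetilde F-F}{\sigma},\ \frac Q\sigma\Big)\longrightarrow0 .
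\]
In this case $D_\phi=D$ and $\alpha_{ij}=\beta_{ij}=c_{ij}$.
\end{thm}

\begin{prop}\label{p1}
In both theorems, $\sigma^2\asymp V/n+\Lambda^2/n^2$. The standardized
statistic converges to $N(0,1)$ if and only if
\begin{equation}\label{crit}
\frac{nV+\sum_k\min(k,n)\,\tau_k}{(\|\Sigma_1\|+\|\Sigma_2\|)^2}
\longrightarrow\infty .
\end{equation}
If \eqref{crit} fails, no other deterministic centering and scaling gives a
nondegenerate normal limit.
\end{prop}

\begin{rem}
If the spectra are bounded away from zero and infinity, \eqref{crit} holds
whenever $p\to\infty$. This includes equal populations, $p=n$ and
$p/n\to\infty$.
\end{rem}

\begin{rem}
The term $4\hat u$ in \eqref{Ft} is a real-line version of the estimator in
\cite{TC}, and for $n=m$ it reduces to their closed formula. The logarithmic
term removes the remaining bias.
\end{rem}

\section{Evaluation of the asymptotic parameters}\label{s4}

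The four summands of \eqref{Q} are uncorrelated. Put
$e_{ij}=(n^{-2}+m^{-2})\alpha_{ij}^2+2\beta_{ij}^2/(nm)$. Then
\begin{equation}\label{varP}
\Var P(\alpha,\beta;W)=2\sum_{i\le j}e_{ij},\qquad
\sum_{i,j}e_{ij}=\frac8{\pi^2}\iint\cK_2\,d\phi\,d\phi,
\end{equation}
and therefore
\begin{equation}\label{sigma}
\begin{split}
\sigma^2={}&4\delta^T\Xi\delta+2\tr\Xi^2
+\frac2n\|A-D_\phi\|_F^2+\frac2m\|B-D_\phi\|_F^2\\
&+\frac8{\pi^2}\iint\cK\,d\phi\,d\phi+\sum_ie_{ii}.
\end{split}
\end{equation}
Equation \eqref{fix} need not be solved numerically. The functions
$z,u,a_k,b_k$ and $\Delta$ are rational in $\sqrt\kappa$ and $\sqrt{\kappa'}$.
Taking $\sqrt\kappa$ as the variable of integration, on the half-line where
$u<n$, turns \eqref{Fbar} and \eqref{sigma} into ordinary quadratures.
Quantiles of $Q$ can then be simulated from \eqref{Q}.

\begin{rem}
If $n=m\ge p$, then $t=\sqrt\kappa(1-u/n)$. Integration by parts gives
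$\int u\,dt=\int\{u-u^2/(2n)\}\,d\sqrt\kappa$, so that
\[
\overline F-F=\tr\Xi+\frac1n\sum_{i,j}c_{ij}
-\frac1\pi\int_0^\infty\log\Delta(t,t)\,dt .
\]
\end{rem}

\section{Applications to high-dimensional inference}\label{s5}

\subsection{The distribution under equal populations}

Fix a sequence $\lambda_1\ge\lambda_2\ge\dots>0$. Suppose that $\mu_1=\mu_2$,
that $\Sigma_1=\Sigma_2$ has eigenvalues $\lambda_1,\dots,\lambda_p$, and that
$p\to\infty$ at any rate.

\begin{cor}\label{c1}
Assume [A] and [B]. If $\sum k\lambda_k^2=\infty$, then
$(\widehat F-\overline F)/\sigma\Rightarrow N(0,1)$. Otherwise
\[
\frac{nm}{n+m}(\widehat F-\overline F)\ \Rightarrow\
\sum_i\lambda_i(\zeta_i^2-1)
+\sum_{i\le j}\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}(\zeta_{ij}^2-1),
\]
where the $\zeta_i,\zeta_{ij}$ are independent standard normal variables.
\end{cor}

The second case contains every summable spectrum, because
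$\sum k\lambda_k^2\le(\sum\lambda_k)^2$.

\subsection{Confidence intervals for the population distance}

Fix $b\ge2$. Split each sample into $b$ blocks of equal size, discarding any
remainder, and compute \eqref{Ft} from each of the $b$ pairs of blocks. Let
$\widetilde F_{\rm av}$ and $s_b$ be the mean and the sample standard deviation
of these values. Let $q$ be the $1-\eta/2$ quantile of Student's law with
$b-1$ degrees of freedom.

\begin{cor}\label{c2}
Assume [A], [B], \eqref{crit} and $\limsup bp/n<1$. The interval
$\widetilde F_{\rm av}\pm q\,s_b/\sqrt b$ contains $F$ with probability tending
to $1-\eta$. Its length is $O_P(\sqrt{V/n}+\Lambda/n)$.
\end{cor}

The interval is computed from the data alone, and needs no bound on the
condition numbers of $\Sigma_1$ and $\Sigma_2$.

\section{Concluding remarks}

We have found the asymptotic law of the sample Fr\'echet distance for Gaussian
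populations in every dimension, together with the exact range of its CLT.
The results are limited to Gaussian data and comparable sample sizes, and we
have not given a rate of convergence. For other populations, fourth moments
should enter both the centering and the variance. A ratio-consistent
estimator of $\sigma^2$, valid for all spectra, would also be useful, since it
would avoid the splitting in Corollary~\ref{c2}.

\appendix
\section{Appendix: Proofs}

All statements are invariant under a common rescaling of the data, so
{\em we assume $\Lambda=1$}. Then
\begin{equation}\label{tau}
\sum_k\tau_k\le1,\qquad \sum_{k>K}\tau_k\le\frac1K\ \ (K\le n),\qquad
\tau_n\le\frac2{n^2},\qquad\Big(\sum_{k\le n}d_k\Big)^2\le C\log n .
\end{equation}
Write $\gamma_1=1-u/n$, $\gamma_2=1-u/m$ and
$\theta=z\,\partial/\partial z$. On kernels, $\theta$ acts on the first
variable.

\subsection{Some useful identities and the proof of Proposition \ref{p0}}

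Let $\omega=\sum_k\tau_k/\{(\tau_k+\kappa)(\tau_k+\kappa')\}$. Then
\begin{equation}\label{uvw}
u=v+\kappa'\omega,\qquad u'=v+\kappa\omega,\qquad
w=\sqrt{\kappa\kappa'}\,\omega .
\end{equation}
Hence $\kappa u-\kappa'u'=(\kappa-\kappa')v$ and
$\kappa u^2-\kappa'u'^2=(\kappa-\kappa')(v^2-w^2)$. Expanding \eqref{fix}
gives $z-z'=(\kappa-\kappa')\Delta$. As $u'-u=(\kappa-\kappa')\omega$, we also
have
\begin{equation}\label{Del}
\Delta=\gamma_1\gamma_2+\kappa'\omega\Big(\frac{\gamma_1}m+\frac{\gamma_2'}n\Big)
\ge\frac z\kappa>0 .
\end{equation}
Since $0\le v<n$, we have $\Delta\le1$, and
\[
-\log\Delta=-\log\Big(1-\frac vn\Big)-\log\Big(1-\frac vm\Big)
-\log\Big(1-\frac{w^2}{(n-v)(m-v)}\Big)
\]
is a convergent power series in $v,w$ with nonnegative coefficients. Its parts
of degrees one and two are $\nu v$ and $\cK_2$. The kernels $v,w$ are
nonnegative and positive semidefinite, so Schur's product theorem proves
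Proposition~\ref{p0}.\eprf

\begin{lem}\label{l1}
Let $\Omega=1+\{(n\gamma_1)^{-1}+(m\gamma_2)^{-1}\}\sum_ka_k(1-a_k)$. Then
$\theta\kappa=\kappa/\Omega$, $\theta a_k=-a_k(1-a_k)/\Omega$, and
\begin{equation}\label{Psi}
\theta\log\Delta(t,t')=\frac1\Omega\sum_k\Big\{
\frac{1-a_k}n\,\frac{za_k/\gamma_1-z'a_k'/\gamma_1'}{z-z'}
-\frac{za_k}{m\gamma_2}\,\frac{a_k-a_k'}{z-z'}\Big\}.
\end{equation}
In particular, $a_k$ is nonincreasing and $za_k$ is nondecreasing in $t$.
\end{lem}

\prf The first two formulas follow by differentiating \eqref{fix}. Use
$\sum(1-a_k)a_k'=\kappa\omega$, $\sum a_k(1-a_k')=\kappa'\omega$ and
$a_k-a_k'=(1-a_k')-(1-a_k)$. The sum in \eqref{Psi}, multiplied by $z-z'$,
becomes
\[
z(\Omega-1)-\kappa\kappa'\omega(\gamma_2'/n+\gamma_1/m)=z\Omega-\kappa\Delta
\]
by \eqref{Del}. This agrees with
$\theta\log\Delta=z/(z-z')-\kappa/\{\Omega(\kappa-\kappa')\}$.\eprf

\begin{lem}\label{l2}
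We have $\int tu^2dt\asymp1$, and
\begin{equation}\label{ub}
u\le\min(n,3/t,1/t^2),\qquad t\le\sqrt\kappa\le t+12/n .
\end{equation}
Moreover $\iint\cK\,dt\,dt'\asymp n^{-2}$, and for $T\ge6/n$,
\begin{equation}\label{Kb}
\int_0^T\!\!\int_0^T\cK\,dt\,dt'\le\frac C{n^2}\int_0^Ttu^2\,dt .
\end{equation}
\end{lem}

\prf Let $l(x)$ be the length of $\{z:u>x\}$, so that
$\int tu^2dt=\int_0^nx\,l(x)\,dx$. If $u>x$, then
$x<x/2+\kappa^{-1}\sum_{k>x/2}\tau_k$. Since $z\le\kappa$, this gives
$x\,l(x)\le2\sum_{k>x/2}\tau_k$, and so $\int tu^2dt\le4$.

Conversely, suppose $u\le x<k/2$ with $k\le n$. Then $\kappa\ge\tau_k$ and
$z\ge\kappa/4$. Also $\sum_{j>n}\tau_j/(2\kappa)\le u<n/2$. Thus
$4l(x)\ge\max(\tau_k,n^{-1}\sum_{j>n}\tau_j)$. Integrating over
$(k-1)/2\le x<k/2$ and summing over $k\le n$ gives $\int tu^2dt\ge c$.

The bounds on $u$ follow from its monotonicity and $\kappa\ge z$. Let
$t_*=\inf\{t>0:u\le n/2\}\le6/n$. Then $\sqrt\kappa\le2\max(t,t_*)$, and
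$\sqrt\kappa-t\le\sqrt\kappa\,u/n\le12/n$.

By \eqref{uvw}, $v+w\ge u(t\vee t')$. Hence
$\cK\ge\cK_2\ge u(t\vee t')^2/(2m^2)$, which gives the lower bound for
$\iint\cK$. For $t_*\le t'\le t$ we have $\Delta\ge1/4$, $v\le u\le n/2$ and
$w\le2(t'/t)u'$. So $\cK\le Cn^{-2}\{u^2+(t'/t)^2u'^2\}$, whose integral
satisfies \eqref{Kb}. For $t<t_*$, \eqref{Del} gives
$\cK(t,t)\le2\log(2t_*/t)$. Thus
\[
\int_0^{t_*}\cK(t,t)^{1/2}dt\le Ct_*\le\frac Cn\Big(\int_0^{t_*}tu^2dt\Big)^{1/2}.
\]
The triangle inequality for the seminorm defined by $\cK$ completes the
proof.\eprf

\subsection{Gaussian tools}

Let $X$ and $Y$ be independent $p\times n$ and $p\times m$ matrices with
i.i.d.\ $N(0,1/n)$ and $N(0,1/m)$ entries. Their rows are $x_k^T$ and $y_k^T$.
We use the equivalence of all $L^s$ norms on Gaussian polynomials of bounded
degree, and three further standard facts. They hold for every fixed $s\ge2$,
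and also with $Y$ in place of $X$.

\begin{description}
\item[(G1)] $\|\Phi-\E\Phi\|_s\le C_sn^{-1/2}\big\||\nabla\Phi|\big\|_s$ for
smooth $\Phi(X,Y)$; see \cite{Pis}.
\item[(G2)] $\big\|\|UX\|\big\|_s\le C_s(\|U\|+n^{-1/2}\|U\|_F)$ for a
deterministic matrix $U$. This is \cite[Proposition 10.1]{HMT} combined with
Gaussian concentration.
\item[(G3)] For a fixed set of at most $(1-\eps)n$ rows of $X$, the reciprocal
of the least singular value is bounded in $L^s$ by $C_{\eps,s}$, for large $n$.
Indeed, a $k\times n$ standard Gaussian matrix $U$, $2\le k\le n$, satisfies
$\Pr\{\|U^\dagger\|\ge xe\sqrt n/(n-k+1)\}\le x^{-(n-k+1)}$; see \cite{CD} and
\cite[Proposition A.3]{HMT}.
\end{description}

\begin{lem}\label{l3}
Let $\Phi$ be a smooth function of a standard Gaussian vector, with
polynomially bounded derivatives. Then
$\cW(\Phi,N(\E\Phi,\Var\Phi))\le2(\E\|\nabla^2\Phi\|^2)^{1/2}$.
\end{lem}

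\prf Realize the vector as $\mathsf B_1$ for a Brownian motion $\mathsf B$, and
let $\mathsf v_s=\E[\nabla\Phi(\mathsf B_1)\mid\mathsf B_s]$. By It\^o's formula
and L\'evy's theorem,
\[
\Phi-\E\Phi=\int_0^1\mathsf v_s\cdot d\mathsf B_s
=\int_0^1|\mathsf v_s|\,d\mathsf b_s
\]
for a real Brownian motion $\mathsf b$. The variable
$\int_0^1\E|\mathsf v_s|\,d\mathsf b_s$ is normal. Its squared $L^2$ distance
from $\Phi-\E\Phi$ is $\int_0^1\Var|\mathsf v_s|\,ds$. As a function of
$\mathsf B_s$, $|\mathsf v_s|$ has gradient of norm at most
$\E[\|\nabla^2\Phi\|\mid\mathsf B_s]$. The Poincar\'e inequality gives
$\Var|\mathsf v_s|\le\E\|\nabla^2\Phi\|^2$. Finally, the two standard
deviations differ by at most the same $L^2$ distance.\eprf

Call a sequence $\Phi_n$ of functions of standard Gaussian vectors {\em flat}
if, for each $\eta>0$, there are $\Phi_n^*$ as in Lemma~\ref{l3} with
$\limsup\|\Phi_n-\Phi_n^*\|_2\le\eta$ and $\E\|\nabla^2\Phi_n^*\|^2\to0$.
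A centered flat sequence with convergent variance converges in $\cW$ to a
normal law. Linear combinations of flat sequences are flat. Hence finitely many
centered flat sequences with convergent covariances are asymptotically jointly
normal.

\subsection{Estimates for the log-determinant}

We may write $S_1=\Sigma_1^{1/2}O_1XX^TO_1^T\Sigma_1^{1/2}$, and likewise $S_2$
with $\Sigma_2,O_2,Y$. Independently, $\hat\mu_1-\hat\mu_2=\delta+\zeta$. Put
\[
M=X^TDY,\quad R_1=(z+MM^T)^{-1},\quad R_2=(z+M^TM)^{-1},\quad
L(t)=\log\det(I+MM^T/z).
\]
The nonzero $\hat\tau_k$ are the nonzero eigenvalues of $MM^T$. Thus
$\theta L=-\hat u$ and $\sum\hat\tau_k^{1/2}=\pi^{-1}\int L\,dt$. The
deterministic counterparts of $L$ are
\[
\cL=\sum_k\log(1+\tau_k/\kappa)+n\varphi(\gamma_1)+m\varphi(\gamma_2),
\qquad\ell=\tfrac12\log\Delta(t,t),
\]
where $\varphi(x)=x-1-\log x$. We have
$\theta\cL=-u\,\theta\log(\kappa\gamma_1\gamma_2)=-u$, and $L,\cL,\ell$ vanish
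at infinity.

Let $E=(E_1,E_2)=(XX^T-I,\,YY^T-I)$. Its entries have the same means and
covariances as those of $W$. Set
\[
h_k=d_kx_k^TR_1My_k,\qquad f_k=\tau_ky_k^TR_2y_k,\qquad\Upsilon=\hat u-u .
\]
Then $\sum h_k=\hat u$, $\nabla_{x_k}L=2d_kR_1My_k$ and
$\nabla_{y_k}L=2d_kM^TR_1x_k$. Gaussian integration by parts gives
$\E LE_{1,kk}=2\E h_k/n$ and $\E LE_{2,kk}=2\E h_k/m$. Also, $L$ is invariant
under $(x_k,y_k)\mapsto-(x_k,y_k)$, so it is uncorrelated with the
off-diagonal entries of $E$. Therefore
\begin{equation}\label{perp}
L^\perp=L-\E L-\sum_k(\E h_k)(E_{1,kk}+E_{2,kk})
\end{equation}
is the component of $L$ orthogonal to the constants and to all entries of $E$.

The first estimate is valid down to $t=0$.

\begin{lem}\label{l4}
For all $t>0$, $\|L-\cL\|_s\le C_s\{1+\log(\kappa/z)\}$.
\end{lem}

\prf Let $\mathsf e_j$ be the $j$th elementary symmetric function of the
eigenvalues, and $(n)_j=n(n-1)\cdots(n-j+1)$. For deterministic $U\ge0$,
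\[
\E\,\mathsf e_j(X^TUX)=\frac{(n)_j}{n^j}\,\mathsf e_j(U),\qquad
\E\det(I+X^TUX)^{-1/2}=\E\det(I+\chi_1U)^{-1/2},
\]
where $\chi_1\sim\chi^2_n/n$. The first identity follows from the
Cauchy--Binet formula. For the second, write the determinant as
$\E_g\exp(-g^TX^TUXg/2)$ with $g\sim N(0,I_n)$, and integrate over $X$ first.
Apply both identities conditionally on $Y$, and then to $Y$. With an
independent $\chi_2\sim\chi_m^2/m$, we get
\[
\E e^L=\sum_{j\le n}\frac{\mathsf e_j(D^2)}{\kappa^j}
\frac{(n)_j}{(n\gamma_1)^j}\frac{(m)_j}{(m\gamma_2)^j},\qquad
\E e^{-L/2}=\E\prod_k\Big(1+\frac{\tau_k}\kappa
\frac{\chi_1\chi_2}{\gamma_1\gamma_2}\Big)^{-1/2}.
\]
By Stirling's formula,
\[
\frac{(n)_j}{(n\gamma_1)^j}
=\frac{n!\,e^{n\gamma_1}}{(n\gamma_1)^n}\Pr\{{\rm Poisson}(n\gamma_1)=n-j\}
\le C\gamma_1^{-1/2}e^{n\varphi(\gamma_1)} .
\]
Hence $\E e^{L-\cL}\le C(\kappa/z)^{1/2}$. Convexity in $\log x$ gives
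$\prod(1+x\tau_k/\kappa)\ge x^u\prod(1+\tau_k/\kappa)$. From
$\Gamma(x)\le C(x/e)^x(x^{-1/2}+x^{-1})$ we obtain
\[
\E\Big(\frac{\chi_1}{\gamma_1}\Big)^{-u/2}
=\Big(\frac{n\gamma_1}2\Big)^{u/2}\frac{\Gamma(n\gamma_1/2)}{\Gamma(n/2)}
\le C\gamma_1^{-1}e^{-n\varphi(\gamma_1)/2}.
\]
So $\E e^{-(L-\cL)/2}\le C\kappa/z$. Together these give
$\E e^{|L-\cL|/2}\le C\kappa/z$, which implies the lemma.\eprf

For the next two lemmas, fix $\eps\in(0,1)$ and work on the half-line
$\cT=\{t>0:\gamma_1\ge\eps\}$, where $\kappa\le z/\eps^2$. Indices with $d_k=0$
play no role and are discarded. For a possibly random function $\Phi(t)$, we
write $\Phi=\cO(\Psi)$ if
\[
\|\theta^j\Phi(t)\|_s\le C_{\eps,j,s}\Psi(t)
\]
for all fixed $j\ge0$ and $s\ge2$ and all large $n$, uniformly in $t\in\cT$ and
in any index $k$. Such bounds can be multiplied. By Lemma~\ref{l1} and
induction on $j$, we have $a_k=\cO(a_k)$, and $\gamma_1^{-1},\gamma_2^{-1}$ and
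$\Omega^{\pm1}$ are $\cO(1)$.

\begin{lem}\label{l5}
On $\cT$, the operator norm of the Hessian of $L$ with respect to $(X,Y)$ is
bounded in every $L^s$. Moreover,
\begin{gather*}
f_k=\cO(a_k),\qquad h_k=\cO(1),\qquad\hat u-\E\hat u=\cO(1),\\
f_k-\E f_k=\cO(a_kn^{-1/2}),\qquad h_k-\E h_k=\cO(n^{-1/2}).
\end{gather*}
\end{lem}

\prf Let $Z=\diag(X,Y)$ and
\[
J=\frac1t\begin{pmatrix}0&D\\-D&0\end{pmatrix},\qquad
H=\begin{pmatrix}I_{n+m}&Z^T\\-Z&J^{-1}\end{pmatrix},\qquad G=H^{-1}.
\]
Then $L=\log\det(I+Z^TJZ)=\log\det H+\log\det J$.

We first bound $\|G\|$. Use the subscript $1$ for the indices with
$a_k>1-\eps/2$, and $2$ for the others. The first group has at most
$u/(1-\eps/2)\le(1-\eps/2)n$ members. In the second group,
$\tau_k\le2za_k/\eps^3$, so $\|D_2\|\le Ct$ and $\|D_2\|_F\le Ct\sqrt n$.
Let $\Theta$ be the maximum of
\[
1,\quad\|J_2\|,\quad\|J_2Z_2\|,\quad\|Z_2^TJ_2Z_2\|,\quad1/s_{\min}(Z_1).
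\]
By (G2), applied twice for the fourth term, and (G3), $\Theta$ is bounded in
every $L^s$. Suppose $H(x,y)=(\mathsf a,\mathsf b)$ is a unit vector. Then
$y_2=J_2(\mathsf b_2+Z_2x)$ and
\[
(I+Z_2^TJ_2Z_2)x+Z_1^Ty_1=\mathsf a-Z_2^TJ_2\mathsf b_2,\qquad
-Z_1x+J_1^{-1}y_1=\mathsf b_1 .
\]
The first equation gives $|y_1|\le2\Theta^2(1+|x|)$. Take inner products of the
two equations with $x$ and $y_1$, and add. Since $J_1,J_2$ are antisymmetric,
$|x|^2\le2\Theta|x|+|y_1|$. Hence $\|G\|\le C\Theta^4$.

In a unit direction $\dot Z$ we have $\|\dot H\|_F=\sqrt2$. The second
derivative of $L$ is $-\tr(G\dot H)^2$, which proves the Hessian bound.

Let $\Pi$ project on the first $n+m$ coordinates, and regard $x_k,y_k$ as
vectors in its range. Let $\mathbf i_k,\mathbf j_k$ be the coordinate vectors
attached to the rows $x_k^T,y_k^T$ of $Z$. Block inversion gives
\[
f_k=\mathbf i_k^TG\mathbf i_k,\qquad h_k=\mathbf i_k^TGx_k,\qquad
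2\hat u=n+m-\tr\Pi G .
\]
We have $H\mathbf j_k=-H^T\mathbf j_k=y_k-(t/d_k)\mathbf i_k$. Therefore
$|G\mathbf i_k|$ and $|G^T\mathbf i_k|$ have $L^s$ norms at most
$C\min(1,d_k/t)\le C\sqrt{a_k}$. Also
$0\le f_k\le\min(\|G\|,\tau_k|y_k|^2/z)$.

Finally, $2\theta H=H-\Pi H-H\Pi+\Pi$, so
\[
2\theta G=\Pi G+G\Pi-G-G\Pi G .
\]
Thus $\theta^jG$ is a combination of words in $G$ and $\Pi$. Since
$\Pi\mathbf i_k=0$, only words that begin and end with $G$ contribute to
$\theta^jf_k$. This proves the bounds on $f_k$ and $h_k$. Differentiation in
$Z$ replaces one factor $G$ by $-G\dot HG$, or acts on $x_k$. So the gradients
of $\theta^jf_k$, $\theta^jh_k$ and $\theta^j\hat u$ have $L^s$ norms at most
$Ca_k$, $C$ and $C\|\Pi\|_F\le C\sqrt n$. Now apply (G1).\eprf

\begin{lem}\label{l6}
Let $\psi$ be a measure on $\cT$ whose density is bounded uniformly in $n$.
\begin{enumerate}
\item[(i)] $\Upsilon=\cO(1)$ and $\E h_k=a_k+\cO(a_k/n)$.
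\item[(ii)] $\E\int(L-\cL-\ell)\,d\psi=o(1/n)$.
\item[(iii)] If $\psi$ is carried by $(0,T_n]$ and $T_n\to0$, then
$\Var\int L^\perp d\psi=2\iint\cK\,d\psi\,d\psi+o(n^{-2})$.
\end{enumerate}
\end{lem}

\prf For the vector fields $\mathbf v_k=d_kR_1My_k$ and $\mathbf w_k=zR_2y_k$,
put
\[
\xi_k=x_k^T\mathbf v_k-n^{-1}\operatorname{div}_{x_k}\mathbf v_k,\qquad
\eta_k=y_k^T\mathbf w_k-m^{-1}\operatorname{div}_{y_k}\mathbf w_k .
\]
Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\xi_k\Phi=n^{-1}\E\,\mathbf v_k\cdot\nabla_{x_k}\Phi,\qquad
\E\eta_k\Phi=m^{-1}\E\,\mathbf w_k\cdot\nabla_{y_k}\Phi .
\end{equation}
In a direction $\dot M$, the derivatives of $R_1M$ and $R_2$ are
\begin{equation}\label{dR}
zR_1\dot MR_2-R_1M\dot M^TR_1M\qquad\text{and}\qquad
-R_2(\dot M^TM+M^T\dot M)R_2 .
\end{equation}
Since $z\tr R_1=n-\hat u$ and $z\tr R_2=m-\hat u$, we find
\[
\xi_k=h_k-\Big(1-\frac{\hat u}n\Big)f_k+\frac{(1+\theta)f_k}n,\qquad
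\eta_k=\frac{zf_k}{\tau_k}-\Big(1-\frac{\hat u}m\Big)(1-h_k)-\frac{\theta h_k}m .
\]
Using $za_k/(\gamma_2\tau_k)=(1-a_k)\gamma_1$, we combine these into
\begin{equation}\label{loop}
h_k-a_k+\Upsilon g_k+r_k=(1-a_k)\xi_k+a_k\eta_k/\gamma_2,
\end{equation}
where
\[
g_k=\frac{(1-a_k)f_k}n+\frac{a_k(1-h_k)}{m\gamma_2},\qquad
r_k=\frac{(1-a_k)(1+\theta)f_k}n-\frac{a_k\theta h_k}{m\gamma_2}.
\]
The right side of \eqref{loop} has mean zero. By Lemma~\ref{l5}, $g_k$ and
$r_k$ are $\cO(a_k/n)$, and differ from their means by $\cO(a_kn^{-3/2})$.

(i) The function $L$ is convex in $\log z$, and $|\theta^2\cL|\le u<n$. Compare
$\theta L$ with difference quotients of step $\pm n^{-1/2}$ in $\log z$.
Lemma~\ref{l4} then gives $\|\Upsilon\|_2\le C\sqrt n$. By \eqref{loop},
$\E h_k\le1+Cn^{-1/2}$. Since $f_k\ge0$, it follows that
$1+\sum\E g_k\ge1/2$ for large $n$. Summing \eqref{loop} and taking means,
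\[
\Big(1+\sum_k\E g_k\Big)\E\Upsilon
=-\sum_k\{\E r_k+\Cov(\hat u,g_k)\}=\cO(1).
\]
Hence $\Upsilon=\cO(1)$. Returning to \eqref{loop}, and then using
$\E\xi_k=0$, we obtain
\begin{equation}\label{means}
\E h_k=a_k+\cO(a_k/n),\qquad\E f_k=a_k/\gamma_1+\cO(a_k/n).
\end{equation}

(ii) By \eqref{means}, $1+\sum g_k=\Omega+\cO(un^{-3/2})$. By \eqref{means} and
\eqref{Psi} with $t'\to t$, $\sum r_k=\Omega\,\theta\ell+\cO(un^{-3/2})$. So
\[
\Upsilon+\theta\ell=\cM+\cO(un^{-3/2}),\qquad
\cM=\frac1\Omega\sum_k\{(1-a_k)\xi_k+a_k\eta_k/\gamma_2\}.
\]
The left side is $-\theta(L-\cL-\ell)$. A function $f$ vanishing at infinity
satisfies $\int f\,d\psi=-2\int(\theta f)\,\psi(0,t]\,dt/t$. Since
$\psi(0,t]\le Ct$ and $\int u\,dt\le C\log n$ by \eqref{ub},
\begin{equation}\label{rep}
\Big\|\int(L-\cL-\ell)\,d\psi-2\int\cM\,\psi(0,t]\,\frac{dt}t\Big\|_2
\le Cn^{-3/2}\log n .
\end{equation}
As $\E\cM=0$, this proves (ii).

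(iii) For $t,t'\in\cT$, \eqref{ibp} and the resolvent identity give
\[
\E\xi_kL'=\frac2n\,\frac{z\E f_k-z'\E f_k'}{z-z'},\qquad
\E\eta_kL'=-\frac{2z}m\,\frac{\E h_k-\E h_k'}{z-z'} .
\]
Any deterministic function $e=\cO(a_k/n)$ satisfies
\[
\Big|\frac{ze-z'e'}{z-z'}\Big|+za_k\Big|\frac{e-e'}{z-z'}\Big|
\le\frac Cn\,a_k(t\vee t').
\]
For $z/z'\in[1/2,2]$ this is the mean value theorem. Otherwise it follows from
$a_k\le1$ and the monotonicity of $za_k$. Hence \eqref{means} and \eqref{Psi}
give
\[
\E\cM L'=2\theta\log\Delta+O\big(n^{-2}u(t\vee t')\big).
\]
In the same way,
\[
\E\cM(E_{1,kk}+E_{2,kk})
=\frac{2(1-a_k)}\Omega\Big(\frac{\E h_k}n+\frac{\gamma_1\E f_k}m\Big)
=-2\nu\,\theta a_k+O(a_k/n^2).
\]
Now use \eqref{perp} and $v\le u(t\vee t')\le3/\sqrt{tt'}$ to get
\[
\E\,\cM(t)L^\perp(t')=-2\theta\cK(t,t')+O\big(n^{-2}(tt')^{-1/2}\big).
\]
Let $N=\int L^\perp d\psi$. By orthogonality,
$\E N^2=\E\{N\int(L-\cL-\ell)\,d\psi\}$. Insert \eqref{rep}, and use
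$\psi(0,t]\le C\min(t,T_n)$ to integrate the error. This gives
\[
\E N^2=2\iint\cK\,d\psi\,d\psi+O(T_n/n^2)+o(1/n)\,\|N\|_2 .
\]
The double integral is $O(n^{-2})$ by Lemma~\ref{l2}, so (iii) follows.\eprf

For large $t$ we use a Taylor expansion. Let $a_k^0,b_k^0$ be $a_k,b_k$ with $z$
in place of $\kappa$ for $k\le n$, and zero for $k>n$. Put
\[
\mathsf q(t)=\sum_{i,j}\{a_i^0a_j^0(E_{1,ij}^2+E_{2,ij}^2)
-2b_i^0b_j^0E_{1,ij}E_{2,ij}\}.
\]

\begin{lem}\label{l7}
(i) For fixed $T>0$ and all $t\ge T$,
\[
\big\|L^\perp+\tfrac12(\mathsf q-\E\mathsf q)\big\|_2
\le C_T\,(n^{-1}\log n)^{3/2}\,t^{-2}.
\]
(ii) For symmetric arrays $\alpha,\beta$ supported on $i,j\le n$,
$\|P(\alpha,\beta;E)\|_2\le C(\|\alpha\|_F+\|\beta\|_F)/n$.
\end{lem}

\prf (i) Write $D=D_{\le}+D_>$ according to $k\le n$ or $k>n$, and
correspondingly $M=M_\le+M_>$. By \eqref{tau} and (G2), the norms $\|D_>X\|$,
$\|D_>Y\|$ and $\|M_>\|$ are $O(1/n)$ in every $L^s$. The norms $\|DX\|_F$,
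$\|DY\|_F$ and $\|M\|_F$ are $O(1)$. By \eqref{dR}, the map $M\mapsto R_1M$ is
$(2/z)$-Lipschitz in operator norm. Let $L_\le$ be defined from $M_\le$. Since
$\nabla_XL=2DY(R_1M)^T$,
\[
|\nabla_X(L-L_\le)|\le\frac Cz\big(\|D_>Y\|\,\|M\|_F+\|DY\|_F\|M_>\|\big),
\]
and similarly for $Y$. By (G1), $L-L_\le$ has standard deviation at most
$Cn^{-3/2}/z$.

Now keep only the indices $k\le n$. Then
\[
L_\le=\log\det(I+J)+\log\det(I+U),\qquad U=(I+J)^{-1}J\diag(E_1,E_2).
\]
The diagonal blocks of $(I+J)^{-1}J$ are $\diag(a_k^0)$ and the other two are
$\pm\diag(b_k^0)$. Hence $\tr U$ is linear in $E$, and $\tr U^2=\mathsf q$.
The matrix $\diag(D,D)$ commutes with $J$, and $\|(I+J)^{-1}\|\le1$. So the
squared moduli of the eigenvalues of $U$ sum to at most
\[
\chi^2=z^{-1}\sum_{i,j\le n}d_id_j(E_{1,ij}^2+E_{2,ij}^2).
\]
By \eqref{tau}, $\|\chi\|_s\le C_s(n^{-1}\log n)^{1/2}/t$. If $\chi\le1/2$, then
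\[
\big|\log\det(I+U)-\tr U+\mathsf q/2\big|\le\chi^3 .
\]
Each of the three terms on the left is bounded in $L^4$ by $C_T$; for the
first, use $0\le L_\le\le\|M_\le\|_F^2/z$ and $0\le\log\det(I+J)\le1/z$. Since
$1_{\{\chi>1/2\}}\le8\chi^3$, the left side has $L^2$ norm at most
$C_T(n^{-1}\log n)^{3/2}t^{-3}$.

It remains to project orthogonally to the constants and the entries of $E$.
The variable $\mathsf q$ is uncorrelated with the off-diagonal entries, by sign
symmetry. For $l=1,2$, the only terms of $\mathsf q$ correlated with $E_{l,kk}$
are the $E_{l,kj}^2$, and
\begin{equation}\label{third}
\Cov(E_{l,kj}^2,E_{l,kk})=O(n^{-2})\qquad\text{for every }j .
\end{equation}
So the projection of $\mathsf q$ on the entries of $E$ has norm at most
$Cn^{-3/2}(\sum a_k^0)^2\le Cn^{-3/2}z^{-2}$. This proves (i).

(ii) Each product of entries in $P$ has variance $O(n^{-2})$. Products with
disjoint index sets are independent. Suppose two different index sets meet.
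Then one of them, say $\{i,j\}$, has an index $j$ not in the other. Averaging
over $(x_j,y_j)$ turns $E_{1,ij}^2$ into $(1+E_{1,ii})/n$, $E_{2,ij}^2$ into
$(1+E_{2,ii})/m$, and $E_{1,ij}E_{2,ij}$ into $0$. By \eqref{third}, the
covariance of the two products is $O(n^{-3})$. Each index set meets $O(n)$
others, so the covariance matrix of the products has norm $O(n^{-2})$.\eprf

\subsection{Proof of Theorem \ref{t1}}\label{main}

We treat both choices of $\phi$ together. Under [C] and for $\phi=\sqrt\kappa$,
we have $\phi(0+)=0$ and $d\phi/dt=\sqrt\kappa/(t\Omega)$. So in both cases
$c\le d\phi/dt\le C$. By \eqref{ub}, $d\phi/dt\to1$ and $\kappa/z\to1$
uniformly on $[T,\infty)$ for each $T>0$. By \eqref{sigma} and Lemma~\ref{l2},
$\sigma\ge c/n$. Define
\begin{equation}\label{Sphi}
S_\phi=Q_0+\tr AE_1+\tr BE_2-\frac2\pi\int(L-\cL-\ell)\,d\phi .
\end{equation}
Since $\int\cL\,dt=2\int u\,dt$, we have $S_\phi=\widehat F-\overline F$ when
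$\phi(t)=t$. We prove that $\cW(S_\phi/\sigma,Q/\sigma)\to0$. It suffices to do
so along a further subsequence of any given subsequence. We may thus assume that
$d_k\to d_k^\infty$ for every $k$, and that $n/m$ and $1/(n\sigma)$ converge.

\medskip\noindent{\bf Step 1. The mean and the linear part.}
By \eqref{ub}, for $0<\eta<1/2$,
\begin{equation}\label{edge}
\int_0^{\eta/n}\{1+\log(\kappa/z)\}\,d\phi\le\frac{C\eta\log(1/\eta)}n .
\end{equation}
Each of
\[
\|L-\cL\|_2,\quad\|L^\perp\|_2,\quad|\ell|,\quad\cK(t,t)^{1/2},\quad
\Big\{n^{-1}\sum_k(\E h_k-a_k)^2\Big\}^{1/2}
\]
is at most a constant times the integrand. This follows from Lemma~\ref{l4},
\eqref{Del}, $2\nu\sum(\E h_k)^2\le\Var L$ and $\sum a_k^2\le n$. On
$[\eta/n,\infty)$ we have $\gamma_1\ge z/\kappa\ge c\eta^2$, so
Lemmas~\ref{l5} and \ref{l6} apply there. Use Lemma~\ref{l6}(i),(ii) and
$\alpha_k\le Cd_k$, and let first $n\to\infty$ and then $\eta\to0$. With
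\eqref{perp}, this gives
\begin{equation}\label{st1}
S_\phi=Q_0+Q_1(E)-\frac2\pi\int L^\perp d\phi+o_{L^2}(1/n).
\end{equation}

\noindent{\bf Step 2. Large $t$.}
For $T>0$, let $(\alpha^+,\beta^+)$ be the arrays $(\alpha_{ij},\beta_{ij})$
with the integrals restricted to $[T,\infty)$. Let $(\alpha^0,\beta^0)$ be the
same restricted arrays built from $a_k^0,b_k^0$. All their entries are at most
$Cd_id_j/T$. By \eqref{tau} and dominated convergence, the two pairs converge in
$\ell^2(\mathbb N^2)$ to a common limit, given by the same integrals with
$d_k^\infty$, $\kappa=z$ and $\phi(t)=t$. As $T\downarrow0$, both components of
this limit increase to
\[
c_{ij}^\infty=\frac{d_i^\infty d_j^\infty}{d_i^\infty+d_j^\infty}.
\]
Here we used the elementary integrals
\begin{equation}\label{int}
\frac2\pi\int_0^\infty\frac{d_i^2d_j^2\,dx}{(d_i^2+x^2)(d_j^2+x^2)}
=\frac2\pi\int_0^\infty\frac{d_id_jx^2\,dx}{(d_i^2+x^2)(d_j^2+x^2)}=c_{ij}.
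\end{equation}
By Fatou's lemma, $\sum(c_{ij}^\infty)^2\le2\sum k(d_k^\infty)^2\le2$. We can
therefore choose $T=T_n\to0$ so slowly that $nT_n\to\infty$, that all four
arrays converge to $c^\infty$ in $\ell^2$, and that, by Lemma~\ref{l7}(i),
\begin{equation}\label{st2}
-\frac2\pi\int_{T_n}^\infty L^\perp d\phi=P(\alpha^0,\beta^0;E)+o_{L^2}(1/n).
\end{equation}

\noindent{\bf Step 3. Small and intermediate $t$.}
Put
\[
N=-\frac2\pi\int_0^{T_n}L^\perp d\phi,\qquad
N^*=P(\alpha-\alpha^+,\beta-\beta^+;W)+\varsigma\zeta_0 .
\]
They are centered, and uncorrelated with the entries of $E$ and of $W$,
respectively. We claim that $nN$ and $nN^*$ are flat, and that both have
variance
\begin{equation}\label{st3}
\frac{8n^2}{\pi^2}\int_0^{T_n}\!\!\int_0^{T_n}\cK\,d\phi\,d\phi+o(1).
\end{equation}

Consider $nN$. By \eqref{edge}, removing $(0,\eta/n)$ changes it in $L^2$ by at
most $C\eta\log(1/\eta)$. It changes the square root of the main term of
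\eqref{st3} by at most as much. The remaining integral has the required variance
by Lemma~\ref{l6}(iii). In the standard variables $(\sqrt nX,\sqrt mY)$, its
Hessian has operator norm at most $C_\eta T_n$ in $L^2$, by Lemma~\ref{l5} and
\eqref{perp}. This proves the claim for $nN$.

Consider $nN^*$. Since $a_k\le1$ and $b_k\le1$, the entries of $\alpha-\alpha^+$
and $\beta-\beta^+$ are at most $CT_n$. So its Hessian in standard variables is
$O(T_n)$. The diagonal entries are at most $C\min(T_n,d_i)$, and
$\sum_i\min(T_n,d_i)^2\to0$ by \eqref{tau}. Hence \eqref{varP} gives
\eqref{st3} for the quadratic part, with $\cK_2$ in place of $\cK$. On
$[T_n,\infty)^2$ we have $v,w\le3/T_n=o(n)$, so $\cK_3=o(\cK_2)$ uniformly
there. By Lemma~\ref{l2} and the triangle inequality for the seminorm of
$\cK_3$, $n^2\varsigma^2$ equals \eqref{st3} with $\cK_3$ in place of $\cK$.
Adding the two variances proves the claim.

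\medskip\noindent{\bf Step 4. Comparison.}
By \eqref{st1} and \eqref{st2},
\begin{align*}
S_\phi&=Q_0+Q_1(E)+P(\alpha^0,\beta^0;E)+N+o_{L^2}(\sigma),\\
Q&=Q_0+Q_1(W)+P(\alpha^+,\beta^+;W)+N^* .
\end{align*}
The summand $Q_0$ is independent of the others and can be dropped from both
lines. By \eqref{sigma}, $\|A-D_\phi\|+\|B-D_\phi\|\le C\sqrt n\,\sigma$. So
$Q_1(E)/\sigma$ has Hessian $O(n^{-1/2})$ in standard variables, as does each
$\sqrt nE_{l,ij}$. For fixed $K$, the two vectors
\[
\big(Q_1(E)/\sigma,\ nN,\ (\sqrt nE_{l,ij})_{i,j\le K}\big),\qquad
\big(Q_1(W)/\sigma,\ nN^*,\ (\sqrt nW_{l,ij})_{i,j\le K}\big)
\]
thus have centered flat components. Their covariance matrices are bounded and
differ by $o(1)$. Along a further subsequence they have the same normal limit,
for every $K$.

Replace the arrays in both terms $P$ by $c^\infty$ restricted to $i,j\le K$.
By Lemma~\ref{l7}(ii) and \eqref{varP}, the $L^2$ error divided by $\sigma$
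tends to zero as first $n\to\infty$ and then $K\to\infty$. Hence
$(S_\phi-Q_0)/\sigma$ and $(Q-Q_0)/\sigma$ have the same limit in law. Their
squares are uniformly integrable, since up to $o_{L^2}(1)$ they are sums of
sequences converging in $\cW$ and polynomials of degree at most four bounded in
$L^2$. So both converge in $\cW$, and the proof is complete.\eprf

\subsection{Proof of Theorem \ref{t2}}

Under [C], $\sqrt\kappa$ ranges over $(0,\infty)$, so $\alpha_k=d_k$, and
$\alpha_{ij}=\beta_{ij}=c_{ij}$ by \eqref{int}. By Section~\ref{main}, it
suffices to show that $\widetilde F-F=S_\phi+o_{L^2}(\sigma)$.

Lemma~\ref{l6} now holds with $\cT=(0,\infty)$. It gives $\Upsilon=\cO(1)$ and
$\E\Upsilon=\cO(u/n)$. For $j=0,1$, the gradient of $\theta^j\hat u$ with respect
to $M$ has norm at most $C\|M\|_F/z$. Thus (G1) and \eqref{ub} give
\begin{equation}\label{Ups}
\|\Upsilon\|_4+\|\theta\Upsilon\|_4\le C\min(1,n^{-1/2}t^{-2}).
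\end{equation}
The integral of the right side over $t$ is $O(n^{-1/4})$.

Let $\Phi(x)=\int_0^x\{(1-y/n)(1-y/m)\}^{-1/2}dy$. Two integrations by parts give
\[
\int\hat u\,d\sqrt{\hat\kappa}=\int\Phi(\hat u)\,dt,\qquad
\frac\pi2\sum_kd_k=\int u\,d\sqrt\kappa=\int\Phi(u)\,dt .
\]
Both $u$ and $\hat u$ lie in $[0,(1-\eps_0)n]$. Hence
$\Phi(\hat u)-\Phi(u)=\Upsilon\sqrt\kappa/t+O(\Upsilon^2/n)$. By \eqref{Ups},
\[
\int\hat u\,d\sqrt{\hat\kappa}-\frac\pi2\sum_kd_k
=\frac12\int(L-\cL)\,d\phi+o_{L^2}(1/n).
\]

Next, let $\hat\gamma=(1-\hat u/n)(1-\hat u/m)$ and
$\hat\vartheta=1+\{(n-\hat u)^{-1}+(m-\hat u)^{-1}\}\theta\hat u$. The
logarithmic part of the integrand in \eqref{Ft} is
$\hat\vartheta\hat\gamma^{-1/2}\log^+(\hat\vartheta/\hat\gamma)$. This is a
uniformly Lipschitz function of
$(\hat u/n,\theta\hat u/n)\in[0,1-\eps_0]\times[-1,0]$. Since
$d\kappa/dz=1/\Delta(t,t)\ge1$, its value at $(u/n,\theta u/n)$ is
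$-2\ell\,d\phi/dt$. By \eqref{Ups}, its integral is
$-2\int\ell\,d\phi+o_{L^2}(1/n)$.

Finally, $\tr S_1/(n+1)+\tr S_2/(m+1)$ has mean $\tr\Xi$. Its standard deviation
is at most
$Cn^{-3/2}(\|A\|_F+\|B\|_F)\le Cn^{-3/2}(\sqrt n\,\sigma+1)=o(\sigma)$.
Inserting these three estimates in \eqref{Ft} gives \eqref{Sphi} up to
$o_{L^2}(\sigma)$.\eprf

\subsection{Proofs of Proposition \ref{p1} and the corollaries}

\noindent{\bf Proof of Proposition \ref{p1}.}
For $\phi(t)=t$, the bounds on $\sqrt\kappa$ in \eqref{ub} give
\begin{equation}\label{alpha}
0\le d_k-\alpha_k\le\min(d_k,C/n).
\end{equation}
So $\|D-D_\phi\|_F^2\le C/n$ for both choices of $\phi$, by \eqref{tau}. Also
$\tr\Xi^2\le C(V+1)/n^2$. The second line of \eqref{sigma} is of exact order
$n^{-2}$, by Lemma~\ref{l2} and \eqref{varP}. Hence
$\sigma^2\asymp V/n+1/n^2$.

Let $\rho=\|\Sigma_1\|+\|\Sigma_2\|$, so that \eqref{crit} reads
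$\rho/(n\sigma)\to0$. Diagonalize $Q$ as
$\sum_j\{l_j(\zeta_j^2-1)+s_j\zeta_j\}$ with independent standard normal
$\zeta_j$. Then $\max|l_j|\asymp\rho/n$, because $\|\Xi\|\asymp\rho/n$ and
$\alpha_{ij},\beta_{ij}\le Cd_1\le C\rho$. If \eqref{crit} holds,
Lemma~\ref{l3} gives $Q/\sigma\Rightarrow N(0,1)$.

Conversely, suppose some normalization of the statistic has a nondegenerate
normal limit. All moments of $Q/\sigma$ are bounded, so its subsequential limits
have variance one. By Theorem~\ref{t1} or \ref{t2} and convergence of types,
they are normal. The fourth cumulant of $Q/\sigma$, which equals
$48\sigma^{-4}\sum(l_j^4+l_j^2s_j^2)$, must then tend to zero. This gives
\eqref{crit}.\eprf

\noindent{\bf Proof of Corollary \ref{c1}.}
Here $V=0$ and, before rescaling, $\Lambda^2\to\sum k\lambda_k^2$. The divergent
case follows from Proposition~\ref{p1}. In the convergent case the rescaling
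factor has a positive finite limit and may be ignored. We use the decomposition
of $Q$ in Step~4, with $d_k^\infty=\lambda_k$. The terms $Q_0/\nu$ and
$P(\alpha^+,\beta^+;W)/\nu$ are independent and converge to the two stated
series. By \eqref{alpha}, for each $\eta>0$,
\[
n^2\Var Q_1(W)\le Cn\|D-D_\phi\|_F^2
\le C\eta+C\eta^{-1}\sum_{k>\eta n}k\lambda_k^2,
\]
so $nQ_1(W)\to0$. Next, $u\le u_\infty:=\sum\lambda_k^2/(\lambda_k^2+z)$, and the
first paragraph of the proof of Lemma~\ref{l2} gives
$\int tu_\infty^2dt\le4\sum k\lambda_k^2$. By \eqref{Kb} and \eqref{st3},
$nN^*\to0$.\eprf

\noindent{\bf Proof of Corollary \ref{c2}.}
The blocks satisfy [A]--[C] and \eqref{crit}, since replacing $n$ by the block
size changes the ratio in \eqref{crit} by a bounded factor. The $b$ estimators
are independent and identically distributed. By Theorem~\ref{t2} and
Proposition~\ref{p1}, after centering at $F$ and a common scaling of order
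$\sqrt{V/n}+\Lambda/n$, they converge to $b$ independent standard normal
variables. The continuous mapping theorem gives Student's law.\eprf

\begin{thebibliography}{99}\small
\bibitem{BS04} Z. D. Bai and J. W. Silverstein. CLT for linear spectral
statistics of large-dimensional sample covariance matrices.
{\em Ann. Probab.} 32 (2004), 553--605.
\bibitem{Bink} M. Bi\'nkowski, D. J. Sutherland, M. Arbel and A. Gretton.
Demystifying MMD GANs. {\em ICLR} (2018).
\bibitem{Chat} S. Chatterjee. Fluctuations of eigenvalues and second order
Poincar\'e inequalities. {\em Probab. Theory Related Fields} 143 (2009), 1--40.
\bibitem{CD} Z. Chen and J. J. Dongarra. Condition numbers of Gaussian random
matrices. {\em SIAM J. Matrix Anal. Appl.} 27 (2005), 603--620.
\bibitem{CLTZ} Z. Chen, J. Li, K. Tian and Y. Zhu. Sample-optimal estimation of
the Fr\'echet Inception Distance. arXiv:2610.07114.
\bibitem{CM} C. Cheng and A. Montanari. Dimension free ridge regression.
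arXiv:2210.08571.
\bibitem{CF} M. J. Chong and D. Forsyth. Effectively unbiased FID and Inception
Score and where to find them. arXiv:1911.07023.
\bibitem{CTZM} R. Couillet, M. Tiomoko, S. Zozor and E. Moisan. Random
matrix-improved estimation of covariance matrix distances. arXiv:1810.04534.
\bibitem{DLM} L. Defilippis, B. Loureiro and T. Misiakiewicz. Dimension-free
deterministic equivalents and scaling laws for random feature regression.
arXiv:2405.15699.
\bibitem{DL} D. C. Dowson and B. V. Landau. The Fr\'echet distance between
multivariate normal distributions. {\em J. Multivariate Anal.} 12 (1982),
450--455.
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions:
quantitative bounds via martingale embedding. {\em Ann. Probab.} 48 (2020),
2494--2524.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp. Finding structure with
randomness. {\em SIAM Rev.} 53 (2011), 217--288.
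\bibitem{Heusel} M. Heusel, H. Ramsauer, T. Unterthiner, B. Nessler and
S. Hochreiter. GANs trained by a two time-scale update rule converge to a local
Nash equilibrium. {\em NeurIPS} (2017).
\bibitem{MPZ} V. Masarotto, V. M. Panaretos and Y. Zemel. Procrustes metrics on
covariance operators and optimal transportation of Gaussian processes.
arXiv:1801.01990.
\bibitem{Od} L. Odunlami. Unbiased estimation of the Fr\'echet Inception
Distance between Gaussian feature distributions. arXiv:2612.19971.
\bibitem{PMG} R. Pereira, X. Mestre and D. Gregoratti. Asymptotics of distances
between sample covariance matrices. arXiv:2312.14584.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces.
{\em Lecture Notes in Math.} 1206 (1986), 167--241.
\bibitem{RMS} T. Rippl, A. Munk and A. Sturm. Limit laws of the empirical
Wasserstein distance: Gaussian distributions. {\em J. Multivariate Anal.} 151
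(2016), 90--109.
\bibitem{TC} M. Tiomoko and R. Couillet. Random matrix-improved estimation of
the Wasserstein distance between two centered Gaussian distributions.
arXiv:1903.03447.
\bibitem{ZS} X. Zhang and S. Song. Asymptotic mutual information analysis for
double-scattering MIMO channels: a new approach by Gaussian tools.
arXiv:2207.12709.
\bibitem{Z12} S. Zheng. Central limit theorems for linear spectral statistics of
large dimensional $F$-matrices. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}
48 (2012), 444--476.
\bibitem{ZBY} S. Zheng, Z. D. Bai and J. Yao. CLT for large dimensional general
Fisher matrices and its applications in high-dimensional data analysis. arXiv
preprint (2014).
\bibitem{ZW} Z. Zheng, L. Wei, R. Speicher, R. M\"uller, J. H\"am\"al\"ainen and
J. Corander. Outage capacity of Rayleigh product channels: a free probability
approach. arXiv:1502.05516.
\end{thebibliography}

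\end{document}
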